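\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\E{{\cal E}}
\def\L{{\cal L}}
\def\av{\mathop{\rm av}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}

\begin{document}

\title{Frozen Ground State without Meissner Response in a Periodic Long-Range Josephson Array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the zero-temperature problem of the periodic long-range Josephson array in the limit of small flux per strip $\alpha$, using rigorous bounds on the microscopic Hamiltonian. The insulator gives way to a frozen state at $J_c=\sqrt\alpha\,e^2/C_l$. Below $J_c$ the soft modes form a sharp line at a frequency proportional to $(J_c-J_0)^{1/2}$. Above $J_c$ we find the Edwards-Anderson parameter exactly. Contrary to an earlier prediction, the frozen state has no Meissner response in this limit: its diamagnetic susceptibility is at most of order $\omega^2$. We also bound the energy throughout the critical region. At the coupling where a glass transition was predicted from a mapping onto a disordered model, the condensation energy is twice that of a random array with the same spectrum.
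\end{abstract}
\maketitle

\section{Introduction}

Most of what is known about glassy states of Hamiltonians without disorder rests on replacing the regular model by a suitable random one \cite{MPR,BM}. The long-range Josephson array in a transverse field has a special place among such models, because it can be fabricated and because it has a small parameter, the flux per strip $\alpha$. Its classical version was predicted to freeze into one of an extensive number of states \cite{CIS} and to acquire a static diamagnetic response when it does so \cite{CFI}. Proofs of the equivalence of regular and random couplings have appeared recently \cite{FMWW}; they concern the dynamics and the high-temperature phase of classical spins.

The quantum array was studied by Kagan, Ioffe and Feigel'man (KIF) \cite{KIF}. They kept the single-site self-energy of lowest order in $\alpha$ and arrived at equations of the type known for the quantum $p$-spin model \cite{CL}. They concluded that a continuous transition at $T=0$, with a gap closing as $(J_c-J_0)^2$, leads to a glass with a Meissner response. The value of $J_c$ was found only up to a numerical factor, and the properties of the glass were inferred from the insulating side. Later the $T=0$ transition of the disordered $p$-spin model was found to be of first order \cite{CGS}. We know of no treatment of the ground state of the quantum array that does not pass through self-consistent equations of this kind.

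Here we study the Hamiltonian itself, on both sides of the transition, in the regime $1/N\ll\alpha\ll1$ considered by KIF. We use no replicas and no resummation of diagrams. Our main conclusion is that the phases freeze, but the frozen pattern follows a change of the magnetic field at no cost in Josephson energy, so that the Meissner response is absent.

The array consists of $N$ horizontal wires $j$ and $N$ vertical wires $k$, with a junction at every crossing. We denote a wire of either kind by $a$ and set $s_a=e^{i\phi_a}$, $\partial_a=\partial/\partial\phi_a$. In units of the charging energy $E_C=4e^2/C_l$, where $C_l$ is the self-capacitance of a wire, the Hamiltonian of Ref.~\cite{KIF} is
\beq
{\cal H}=-\frac12\sum_a\partial_a^2-g\,s^\dagger Ws,\qquad
W=\begin{pmatrix}0&U\\U^\dagger&0\end{pmatrix},\qquad
U_{jk}=\frac{e^{2\pi ijk/M}}{\sqrt M}.
\label{H}
\eeq
Here $g=J_0/\sqrt\alpha$, the junction amplitude is $J_0/\sqrt N$, and $1/M=\alpha/N$ is the flux per plaquette. We take $M$ to be an integer and $\alpha<1/4$. The indices $j,k$ run from $-(N-1)/2$ to $(N-1)/2$, which is a choice of gauge. The ground state $\Psi$ is unique and positive. We write $E_0$ for its energy, $\E=E_0/2N$, and $\L={\cal H}-E_0$.

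The limit $N\to\infty$ is always taken first. Terms that vanish in this limit are dropped, and the inequalities hold for both its upper and its lower limit. The symbol $o(1)$ refers to the subsequent limit $\alpha\to0$, and $\lesssim$ hides a constant independent of $N$ and $\alpha$. We write $\av$ for the average over wires and $\|F\|_p=(\av\langle|F_a|^p\rangle)^{1/p}$. The same notation with $p=2$ is used for families of wave functions.

Let $\varepsilon(h)$ be the ground-state energy of one rotor, $-\frac12\partial_\phi^2-2\re(\bar hs)$, and define
\beq
\E_{\rm MF}(g)=\min_{h\ge0}\,[\varepsilon(h)+h^2/g],\qquad q(g)=h_*^2/g^2,
\label{MF}
\eeq
where $h_*$ is the minimizer. We prove the following.

(i) As $\alpha\to0$ the energy per wire tends to $\E_{\rm MF}(g)$ and the Edwards-Anderson parameter tends to $q(g)$, which is positive exactly for $g>g_c=1/4$.

(ii) For $g_c-g\gg\alpha^{2/3}$ the soft modes have a single frequency $\sqrt{1/4-g}$.

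(iii) For $\alpha^{2/3}\ll g-g_c\ll1$ the energy gained beyond $g_c$ is $\frac{16}7(g-g_c)^2$, while for a random array with the same spectrum it is $\frac87(g-g_c)^2$.

(iv) For every fixed $g>g_c$ the diamagnetic response per wire at imaginary frequency $i\omega$ is at most ${\rm const}\cdot\omega^2+o(1)$.

\section{Local-field representation}

We need two properties of the coupling matrix. Since $U$ is a corner of the unitary Fourier matrix of size $M$, we have $\|W\|\le1$ and $(W^2)_{aa}=\alpha$. The matrix $UU^\dagger$ is the restriction to an interval of a projector on ${\mathbb Z}_M$ whose elements at cyclic distance $d$ are at most $1/2d$ in modulus. Summing their squares across the ends of the interval gives ${\rm Tr}(W^2-W^4)=O(\ln N)$. Thus a fraction $\alpha/2$ of the eigenvalues of $W$ lies at each of $\pm1$, and the rest at $0$. Odd functions of $W$ have zero diagonal. Hence, for continuous $F$,
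\beq
F(W)_{aa}\to(1-\alpha)F(0)+\tfrac\alpha2[F(1)+F(-1)]
\quad\hbox{in mean square over }a.
\label{diag}
\eeq

The second property is that the top eigenvalue is attained by a vector of constant modulus. We take $c_j=e^{i\pi j^2/M}$ and $c_k=e^{i\pi/4-i\pi k^2/M}$; quadratic phases of this kind were used as a trial state at $\alpha=1$ in Ref.~\cite{CIS}. Then
\beq
\frac{c^\dagger Wc}{2N}=\re\frac{e^{i\pi/4}}{\sqrt M}\sum_{|r|<N}\Big(1-\frac{|r|}N\Big)e^{-i\pi r^2/M}\to1 .
\label{chirp}
\eeq
Indeed, the phase changes by less than $\pi/2$ per step, so the partial sums differ from Fresnel integrals by $O(1)$ (Ref.~\cite{Tit}, Lemma 4.8). It follows that $\|F(W)c-F(1)c\|_2\to0$ for continuous $F$.

Next we collect the properties of a single rotor. Let $f_h(\phi)>0$ be its ground state, $\mu(h)=\langle s\rangle$, and $X(\phi;h)=\partial_\phi\ln f_h$. The Schr\"odinger equation reads
\beq
\partial_\phi X+X^2=-2\varepsilon(h)-4\re(\bar hs).
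\label{Ric}
\eeq
Perturbation theory gives
\beq
R(h)\equiv\varepsilon(h)+4|h|^2=28|h|^4+O(|h|^6),\qquad
X=\partial_\phi\re\,(4\bar hs-2\bar h^2s^2)+O(|h|^3).
\label{pert}
\eeq
For all $h$ we have $|\nabla\varepsilon|\le2$. Equation (\ref{Ric}) at an extremum of $X$ gives $X^2\le8|h|$, and then $|\partial_\phi X|\lesssim|h|$.

The function $\varepsilon$ is convex in $|h|^2$. To see this, recall the Lee-Yang theorem for plane rotors \cite{Dunlop,LS}: with ferromagnetic pair couplings, the partition function in a uniform field $h$ vanishes only at imaginary $h$. It is therefore a product of factors $1+h^2/h_n^2$, and its logarithm is concave in $h^2$. The quantum rotor is the continuum limit of a chain of this kind. Convexity is strict, by analyticity and Eq.~(\ref{pert}). Consequently $R\asymp\min(|h|^4,|h|^2)$ and $|\nabla R|\lesssim\min(|h|^3,|h|)$. The minimizer in Eq.~(\ref{MF}) is unique, satisfies $\mu(h_*)=h_*/g$, and is nonzero exactly for $g>1/4$. For small $\delta=g-1/4>0$,
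\beq
\E_{\rm MF}=-\tfrac{16}7\delta^2+O(\delta^3),\qquad q=\tfrac{32}7\delta+O(\delta^2).
\label{Landau}
\eeq

Now let $K$ be any Hermitian matrix with zero diagonal. The local field $\xi_a=(Ks)_a$ does not depend on $\phi_a$. With $D_a=\partial_a-X(\phi_a;\xi_a)$, Eq.~(\ref{Ric}) gives the operator identity
\beq
{\cal H}=\frac12\sum_aD_a^\dagger D_a+\sum_a\varepsilon(\xi_a)+s^\dagger(2K-gW)s .
\label{id}
\eeq
This is a version of Barta's local-energy method \cite{Barta}. The first term is nonnegative and the other two are functions of the phases, so every $K$ gives a lower bound on the energy.

As a first choice let $K$ be $gW_+$ with its diagonal removed, where $W_+$ is the positive part of $W$. The removed elements are nonnegative, at most of order $\alpha$, and have mean $g\alpha/2$. Writing $\hat\xi=gW_+s$ and using $|\nabla\varepsilon|\le2$, we get
\beq
\E\ge\tfrac12\|D\Psi\|_2^2+\av\big\langle\varepsilon(\hat\xi_a)+|\hat\xi_a|^2/g\big\rangle
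+\frac g{2N}\big\langle s^\dagger(|W|-W_+^2)s\big\rangle-2g\alpha .
\label{first}
\eeq
On the other hand, by Eq.~(\ref{chirp}) the product state $\prod_af_{h_*c_a}(\phi_a)$ has energy $\E_{\rm MF}$ per wire. Hence
\beq
\E_{\rm MF}(g)-2g\alpha\le\E\le\E_{\rm MF}(g).
\label{sandwich}
\eeq
The threshold $g=1/4$ is the one given by mean-field theory for arrays in a field \cite{FS}, and product states are known to be accurate when each site has many weak bonds \cite{BaM,BH}. What makes the bound sharp here, despite the frustration, is Eq.~(\ref{chirp}).

Equations (\ref{first}) and (\ref{sandwich}) also describe the true ground state. At fixed $g$, each of the first three terms of Eq.~(\ref{first}) is within $O(\alpha)$ of its minimum. Since $|W|-W_+^2\ge(W-W_+)^2$ and $h_*$ is unique,
\beq
\|D\Psi\|_2=o(1),\qquad\|\xi-gWs\|_2=o(1),\qquad\big\|\,|Ws|-\sqrt q\,\big\|_2=o(1).
\label{rigid}
\eeq
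It follows that for any smooth functions $G_a$ of the phases
\beq
\big|\av\big\langle[s_a-(Ws)_a]\,G_a\big\rangle\big|\lesssim\|\partial_aG_a\|_2+o(1)\|G\|_2 .
\label{replace}
\eeq
To prove this, note that $\|\mu(\xi)-Ws\|_2=o(1)$ by Eq.~(\ref{rigid}), and that the event $|\xi_a|>h_*+1$ contributes $o(1)\|G\|_2$. Outside this event write $(s_a-\mu)f^2=\partial_a(f^2\Theta)$, where $f=f_{\xi_a}$ and $\Theta$ is periodic and bounded. Integration by parts in $\phi_a$ turns $\int(s_a-\mu)G_a\Psi^2$ into $-\int\Theta\Psi^2\partial_aG_a-2\int\Theta G_a\Psi D_a\Psi$, which gives Eq.~(\ref{replace}).

\section{Ground-state energy near the $T=0$ transition point}

Close to $g_c$ the error in Eq.~(\ref{sandwich}) is too large, and the zero-point energy must be kept exactly. For $0<\gamma\le1/4$ define
\beq
\Delta=\sqrt{\tfrac14-\gamma},\qquad\Omega=\sqrt{\tfrac14-\gamma W},\qquad
\E_\gamma=\av\Omega_{aa}-\tfrac12=\tfrac\alpha2\Big(\Delta+\sqrt{\tfrac14+\gamma}-1\Big).
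\eeq
The quantity $\E_g$ is the energy in the random phase approximation. (Spin and free-boson energies are compared in a different way in Ref.~\cite{KK}.) We choose
\beq
K=\frac1p\Big(1-\frac{2\Omega}{1+2\E_\gamma}\Big),\qquad p=\frac{4\gamma}{g(1+2\E_\gamma)^2}.
\label{Kp}
\eeq
By Eq.~(\ref{diag}) the diagonal of this matrix vanishes in mean square, so removing it costs nothing. Direct substitution gives $2K-pK^2=gW+(g/\gamma)\E_\gamma(1+\E_\gamma)$. Equation (\ref{id}) becomes
\begin{align}
\E&=\tfrac12\|D\Psi\|_2^2+\av\big\langle\varepsilon(\xi_a)+p|\xi_a|^2\big\rangle+\frac g\gamma\E_\gamma(1+\E_\gamma)\label{exact}\\
&\ge\E_{\rm MF}(1/p)+\frac g\gamma\E_\gamma(1+\E_\gamma).\label{lower}
\end{align}

The matching upper bound involves a condensate amplitude $m\ge0$ and the variance $\sigma=\alpha/4\Delta$ of the soft modes. Put $w=m^2+\sigma$ and $\varkappa=\sqrt\alpha+m\Delta\lesssim\sqrt w$. We shall show that for $w\le1$, with a uniform constant,
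\begin{align}
\E\le{}&\E_\gamma+(\gamma-g)(m^2+\sigma)+m^2\Delta^2+\tfrac7{64}(m^4+4m^2\sigma+2\sigma^2)\nonumber\\
&+O\big(\varkappa\sqrt w\,(w+m\Delta)+w^3+|\gamma-g|(\alpha+w^2)\big).
\label{upper}
\end{align}

{\it The trial state.} A Jastrow function would be the natural choice, but its moments are those of a classical array near its own instability. We use instead a density that can be sampled in three explicit steps. In the singular basis of $U$, functions of $W$ split into $2\times2$ blocks labelled by the singular value $x\in[0,1]$. The block of $(2\Omega)^{-1}$ has diagonal elements $a_+$ and off-diagonal elements $a_-$, where $a_+\pm a_-=(1\mp4\gamma x)^{-1/2}$. Define
\beq
A=\begin{pmatrix}0&a_-/a_+\\0&0\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}a_+-a_-^2/a_+-1&0\\0&a_+-1\end{pmatrix},
\eeq
so that $A^2=0$ and $(2\Omega)^{-1}=(1+A)(1+\Gamma)(1+A^\dagger)$. The matrix $\Gamma$ is nonnegative, because $a_+\ge1$ and $a_+-a_-^2/a_+=2/(\sqrt{1-4\gamma x}+\sqrt{1+4\gamma x})\ge1$.

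Let $z$ be a circular complex Gaussian vector with mean $z_0=m(1-A)c$ and covariance $\Gamma$. Put $\zeta=As+z$ and give the phases the conditional density $\prod_aP(\phi_a|\zeta_a)$, where
\beq
P(\phi|\zeta)\propto\exp\big[2\re(\bar\zeta s)-\tfrac14\chi(|\zeta|)\re(\bar\zeta^2s^2)\big]
\eeq
is normalized in $\phi$, and $\chi$ is a smooth cutoff of compact support equal to one near zero. One samples first $z$, then the vertical wires, then the horizontal ones. The trial function $\Psi_t$ is the square root of the resulting density of the phases.

Call a matrix {\it thin} if its blocks have norm $\lesssim x$. A thin matrix is bounded, and its rows and columns have squared length $\lesssim(W^2)_{aa}=\alpha$. Since $\Gamma\lesssim x^2$ for $x\le1/2$, the matrices
\beq
A,\qquad\tilde K=\tfrac14(1-2\Omega),\qquad T=1-(1+\Gamma)^{-1}(1-A)
\eeq
are thin, uniformly in $\Delta$.

Write $s=\zeta+\eta+\theta$, where $\zeta_a+\theta_a$ is the mean of $s_a$ under $P(\cdot|\zeta_a)$. Then $|\theta_a|\lesssim\min(|\zeta_a|^3,|\zeta_a|)$. The $\eta_a$ are bounded martingale differences, so by Azuma's inequality a thin matrix maps $\eta$ to a vector of norm $\|\cdot\|_n\lesssim\sqrt\alpha$ for each fixed $n$. With $y=(1+A)z$,
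\beq
s=y+(1+A)(\eta+\theta),\qquad\zeta=y+A(\eta+\theta).
\label{dec}
\eeq
The vector $y$ is Gaussian, with mean $mc$ and covariance $(2\Omega)^{-1}-(1+A)(1+A^\dagger)$. Its variance is $\lesssim\sigma$ on every wire, and by Eq.~(\ref{diag}) equals $\sigma+O(\alpha)$ on almost all of them. Equation (\ref{dec}), applied first to the vertical and then to the horizontal wires, gives $\|\theta\|_2\lesssim w^{3/2}$.

We evaluate the energy of $\Psi_t$ from Eq.~(\ref{id}), with $K$ equal to $\tilde K$ minus its diagonal. That diagonal is $O(\alpha)$ and equals $-\E_\gamma/2$ in mean square. Since $2\tilde K-4\tilde K^2=\gamma W$, the energy per wire is
\beq
\tfrac12\|D\Psi_t\|_2^2+\av\langle R(\xi_a)\rangle+\E_\gamma-\E_\gamma^2
+\frac1{2N}\big\langle s^\dagger[(\gamma-g)W-4\E_\gamma\tilde K]s\big\rangle .
\label{trial}
\eeq
In the quadratic forms the $y$--$\eta$ terms average to zero, the $\eta$--$\eta$ terms involve only diagonal elements of order $\alpha$, and the terms with $\theta$ are $O(w^2)$. Therefore
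\beq
\langle s^\dagger Ws\rangle/2N=m^2+\sigma+O(\alpha+w^2),\qquad\langle s^\dagger\tilde Ks\rangle/2N=O(w).
\label{quad}
\eeq

For the local field we have $4\xi=y-2\Omega y+4\tilde K(1+A)(\eta+\theta)+O(\alpha)$. The vector $\Omega y$ has mean $m\Delta c$ and variance $\lesssim\alpha$, because the blocks of its covariance are $\lesssim x^2$ for $x\le1/2$ and are bounded by $\Omega/2$ otherwise. Thus both $4\xi$ and $\zeta$ have the form
\beq
y+e_1+e_2,\qquad\|e_1\|_6\lesssim\varkappa,\qquad\|e_2\|_2\lesssim w^{3/2}.
\label{form}
\eeq
The bound on $\nabla R$ gives $|R(h+h')-R(h)|\lesssim|h|^3|h'|+|h'|^2$. We use this to remove $e_2$, and then remove $e_1$ by H\"older's inequality. The Gaussian average of $28|y/4|^4$ gives
\beq
\av\langle R(\xi_a)\rangle=\tfrac7{64}(m^4+4m^2\sigma+2\sigma^2)+O(\varkappa w^{3/2}+w^3).
\label{quartic}
\eeq

It remains to bound $D\Psi_t$. Let $S_a$ be the derivative of the logarithm of the joint density of $(\phi,z)$ along the direction $\delta\phi_a=1$, $\delta z=(T-A)\delta s$, for which $\delta\zeta=T\delta s$. The shift of $z$ does not depend on $z$, so $\partial_a\ln\Psi_t^2$ is the conditional mean of $S_a$ at fixed phases. By Jensen's inequality, as in the theory of Fisher information \cite{Stam},
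\beq
\tfrac12\|D\Psi_t\|_2^2\le\tfrac18\|S-2X\|_2^2 .
\label{Jensen}
\eeq
Put $\{Y\}_a=2\re(is_a\bar Y_a)$. Then $\partial_\phi\ln P=\{\zeta\}+B(\zeta)$, where $B$ comes from the $\chi$ term and $|\nabla_\zeta B|\lesssim\min(|\zeta|,1)$. By Eq.~(\ref{pert}), $2X=\{4\xi\}+B(4\xi)+O(\min(|\xi|^3,|\xi|))$. Also $\partial\ln P/\partial\bar\zeta=\eta+r$, where the $r_a$ are martingale differences with $|r_a|\lesssim\min(|\zeta_a|,1)$. Collecting terms, $S=\{\zeta\}+B(\zeta)+\{Y\}$ with
\begin{align}
Y&=T^\dagger(\eta+r)-(1-A^\dagger)(1+\Gamma)^{-1}(z-z_0)\nonumber\\
&=s-\zeta-2\Omega(s-mc)+T^\dagger(r-\theta).
\end{align}
In the second line we used $s-\zeta+z-z_0=(1-A)(s-mc)$. The diagonal of $\tilde K$ drops out of $\{\tilde Ks\}$, so
\beq
S-2X=\{2m\Delta c\}+B(\zeta)-B(4\xi)+\{T^\dagger(r-\theta)\}+O\big(\min(|\xi|^3,|\xi|)\big).
\eeq
The first term has squared norm $8m^2\Delta^2[1+O(w)]$. The others have norm $\lesssim\varkappa\sqrt w+w^{3/2}$, by Eq.~(\ref{form}) and because $\|T^\dagger r\|_2^2\lesssim\alpha w$. Inserting this and Eqs.~(\ref{quad}), (\ref{quartic}) into Eq.~(\ref{trial}) proves Eq.~(\ref{upper}).

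{\it Consequences.} In the insulator we take $\gamma=g$ and $m=0$. Then $p\ge4$, so $\varepsilon+p|\xi|^2\ge R$. Equations (\ref{exact}) and (\ref{upper}) give, for $\sigma\le1$,
\beq
0\le\tfrac12\|D\Psi\|_2^2+\av\langle R(\xi_a)\rangle\le\E-\E_g\lesssim\sigma^2=\frac{\alpha^2}{16\Delta^2}.
\label{RPA}
\eeq

Near the threshold put $\delta=\rho\alpha^{2/3}$, and measure $\Delta^2$, $m^2$ and $\sigma$ in the same unit $\alpha^{2/3}$. A scale of this kind is familiar from Brazovskii's theory of degenerate soft modes \cite{Braz}. To leading order $\E_\gamma=\E_{1/4}+\alpha\Delta/2$ and $1/p=1/4+\delta+\Delta^2$. Equations (\ref{Landau}), (\ref{lower}) and (\ref{upper}) give
\beq
F_1(\rho)-o(1)\le\frac{\E-\E_{1/4}}{\alpha^{4/3}}\le\tilde F(\rho)+o(1),
\label{window}
\eeq
where
\begin{align}
F_\beta(\rho)&=\max_{\Delta\ge0}\Big[\frac\Delta2-\frac{16}{7\beta}(\rho+\Delta^2)_+^2\Big]
=\min_{\sigma>0}\Big[\frac1{16\sigma}-\rho\sigma+\frac{7\beta}{64}\sigma^2\Big],\\
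\tilde F(\rho)&=\min_{m,\sigma}\Big[\frac1{16\sigma}-\rho(m^2+\sigma)+\frac7{64}(m^4+4m^2\sigma+2\sigma^2)\Big].
\end{align}
The two expressions for $F_\beta$ agree at their common stationary point, $\sigma=1/4\Delta$, $\rho+\Delta^2=7\beta\sigma/32$. Beyond this region the two bounds meet. Taking $\Delta=0$ in Eq.~(\ref{lower}), and $\Delta^2=\delta$, $m^2=32\delta/7$ in Eq.~(\ref{upper}), we find
\beq
\E-\E_{1/4}=-\tfrac{16}7\delta^2[1+o(1)],\qquad\alpha^{2/3}\ll\delta\ll1 .
\label{per}
\eeq

{\it The random array.} For comparison, replace $U$ by $O_1O_2^\dagger$, where $O_{1,2}$ are independent Haar-distributed isometries of size $N\times\lfloor\alpha N\rfloor$. The limiting spectrum and Eq.~(\ref{diag}) are unchanged, so Eq.~(\ref{exact}) holds, and so does Eq.~(\ref{upper}) with $m=0$. What is lost is the vector $c$.

On each set of wires, $\xi$ now differs by $O(\alpha)$ from a vector $\tau{\sf G}u$, where $\tau\ge0$, $|u|=1$, and ${\sf G}$ is a standard Gaussian $N\times\lfloor\alpha N\rfloor$ matrix. Consider the quadratic Wasserstein distance between the empirical distribution of the entries of ${\sf G}u$ and the standard complex Gaussian law. Its mean tends to zero. It is an $N^{-1/2}$-Lipschitz function of ${\sf G}u$, so it exceeds its mean by $t$ with probability at most $e^{-Nt^2}$. As in the proof of Dvoretzky's theorem \cite{MS}, we take a union bound over a net of mesh $\sqrt\alpha$, which has $e^{O(N\alpha\ln(1/\alpha))}$ points. With probability tending to one, the distance is then $\lesssim\hat\alpha=[\alpha\ln(1/\alpha)]^{1/2}$ for all $u$.

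Thus $\xi$ is, in distribution over the wires, a Gaussian of variance $\tau^2$ plus an error of norm $\lesssim\hat\alpha\tau+\alpha$. The Gaussian average of $R$ is $56\tau^4+O(\tau^6)$. Let $\lambda=4-p$ satisfy $\hat\alpha^2\ll\lambda\ll1$. The inequality used for Eq.~(\ref{quartic}) shows that the error changes $\av[R(\xi_a)-\lambda|\xi_a|^2]$ by $o(1)[\min(\tau^4,\tau^2)+\lambda\tau^2+\lambda^2]$. This average is therefore at least $-\lambda^2[1+o(1)]/224$, which is half of the value $\E_{\rm MF}(1/p)$ in Eq.~(\ref{lower}). The improved lower bound meets Eq.~(\ref{upper}) at $m=0$:
\beq
\frac{\E^{\rm rand}-\E_{1/4}}{\alpha^{4/3}}\to F_2(\rho);\qquad
\E^{\rm rand}-\E_{1/4}=-\tfrac87\delta^2[1+o(1)]\quad(\alpha^{2/3}\ll\delta\ll1).
\label{rand}
\eeq

The two arrays differ already inside the critical region. The choice $\sigma=2/5$, $m^2=32\rho/7-4/5$ gives $\tilde F\le-\frac{16}7\rho^2+\frac25\rho+0.122$, and $\Delta=1/5$ gives $F_2\ge0.1-\frac87(\rho+0.04)^2$. Hence $\tilde F<F_2$ for all $\rho\ge1/2$.

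In the notation of KIF, the mass $a=\lambda-g$ of the soft modes is fixed by $1=1/(2\sqrt\lambda)+\alpha/(4\sqrt a)$, and their critical point is at $a\sim\alpha$. This corresponds to $\delta\sim\alpha^{1/2}$, well inside the range of Eqs.~(\ref{per}) and (\ref{rand}). At that coupling the ground state of the periodic array is therefore not described by its random counterpart.

\section{Green function on the two sides of the transition}

We use the sum rule
\beq
\langle G\Psi|\L|G\Psi\rangle=\tfrac12\sum_a\langle|\partial_aG|^2\rangle ,
\label{fsum}
\eeq
valid for any smooth function $G$ of the phases.

Consider first the insulator, with $\Delta=\sqrt{1/4-g}\gg\alpha^{1/3}$ and $K$ given by Eq.~(\ref{Kp}) at $\gamma=g$. Let $\Pi$ project onto the eigenvalues of $W$ above $1-N^{-1/2}$. Its rank is $\alpha N+o(N)$, and $\Pi_{aa}\lesssim\alpha$. The Green function of the soft modes is
\beq
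\hat G(\tau)=\av\big\langle(\Pi s)_a^\dagger e^{-\tau\L}(\Pi s)_a\big\rangle=\int e^{-\omega\tau}\,d\nu(\omega).
\eeq
By Eq.~(\ref{fsum}), $\int\omega\,d\nu=\alpha/4$. We now bound the width of $\nu$.

In the exact relation $\L s_a\Psi=s_a(\frac12-i\partial_a)\Psi$ substitute $\partial_a=X+D_a$. With Eqs.~(\ref{pert}) and (\ref{RPA}) this gives
\beq
\big\|\L s\Psi-[(\tfrac12-2K)s+2b]\Psi\big\|_2\lesssim\sigma,\qquad
b_a=\bar\xi^c_as_a^2,\qquad\xi_a^c=\frac{\xi_a}{\max(1,|\xi_a|)} .
\label{eom}
\eeq
On the range of $\Pi$ the matrix $\frac12-2K$ equals $\Delta+O(\alpha)$.

To estimate $\Pi b$, insert $\bar b_a=\frac i2\partial_a\bar b_a$ into $\|\Pi b\|_2^2=\av\langle\bar b_a(\Pi b)_a\rangle$ and integrate by parts. When the derivative acts on $\Psi^2$ we use $\|\xi^c\partial\Psi\|_2\lesssim\sigma$, which follows from Eq.~(\ref{RPA}). When it acts on $\Pi b$ we use
\[
|\partial_a(\Pi b)_a|\lesssim\Pi_{aa}+\sum_{a'}|\Pi_{aa'}K_{a'a}|\lesssim\alpha
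\]
and $\|\xi^c\|_4\lesssim\sqrt\sigma$. The result is $\|\Pi b\|_2^2\lesssim\sigma\|\Pi b\|_2+\alpha\sqrt\sigma$. Therefore
\beq
\int(\omega-\Delta)^2d\nu=\|(\L-\Delta)\Pi s\Psi\|_2^2\lesssim\sigma^2+\alpha\sqrt\sigma\lesssim\alpha\Delta\,(\alpha/\Delta^3)^{1/2}.
\eeq
Together with the first moment, this fixes the total weight of $\nu$ by the Cauchy-Schwarz inequality. Since $|e^{-\omega\tau}-e^{-\Delta\tau}|\lesssim|\omega-\Delta|/\Delta$, we obtain, uniformly in $\tau\ge0$,
\beq
\hat G(\tau)=\frac\alpha{4\Delta}\Big[e^{-\Delta\tau}+O\big((\alpha/\Delta^3)^{1/4}\big)\Big].
\label{line}
\eeq
KIF found this form by neglecting the self-energy. Equation (\ref{line}) establishes it for the Hamiltonian (\ref{H}), with exact coefficients, up to the edge of the critical region.

Now fix $g>1/4$ and consider the autocorrelation function $C(\tau)=\av\langle s_a^\dagger e^{-\tau\L}s_a\rangle$. Since $W$ is a contraction, $C$ is at least as large as the same function computed for $Ws$. The spectral measure of the latter has weight $Z=q+o(1)$ by Eq.~(\ref{rigid}) and first moment $\alpha/2$ by Eq.~(\ref{fsum}). Jensen's inequality gives
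\beq
C(\tau)\ge Z\exp(-\alpha\tau/2Z).
\eeq
For the opposite bound define $G_a\Psi=e^{-\tau\L}s_a\Psi$. Then $\|G\|_2^2=C(2\tau)\le C(\tau)$, and Eq.~(\ref{fsum}) gives $\|\partial_aG_a\|_2^2\le1/\tau$. By Eq.~(\ref{replace}), $C(\tau)=\av\langle s_a\bar G_a\rangle\le\sqrt{qC(\tau)}+O(\tau^{-1/2})+o(1)$. Hence
\beq
\lim_{\tau\to\infty}\lim_{\alpha\to0}\lim_{N\to\infty}C(\tau)=q(g),
\label{EA}
\eeq
where the two inner limits may be taken as upper or as lower limits. The upper bound also applies for $g\le1/4$, where $q=0$. Thus $q(g)$ is the Edwards-Anderson parameter at all couplings.

\section{Diamagnetic response of the frozen state}

Let an extra uniform field add $b$ flux quanta to the whole array, so that $U_{jk}\to U_{jk}e^{2\pi ibjk/N^2}$. Denote the vertical spins by $t_k$. The Josephson energy becomes
\beq
V(b)=-2g\re\sum_j\bar s_j\psi_j(b),\qquad
\psi_j(b)=\psi\Big(j+\frac{bj}{\alpha N}\Big),\qquad
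\psi(u)=\frac1{\sqrt M}\sum_ke^{2\pi iuk/M}t_k .
\label{dil}
\eeq
A change of the field is thus a dilation of the pattern $\psi(u)$. In this section primes denote derivatives in $b$ at $b=0$, and $\av$ runs over the horizontal wires. From $\|U\|\le1$ we have $\|\psi'\|_2\le\pi/2$ and $\|\psi''\|_2\le\pi^2/4$.

If $l$ is the spacing of the wires and $\Phi_0$ the flux quantum, the Kubo formula gives $\chi_{\cal M}(i\omega)=-(N^2l^2/\Phi_0)^2{\cal K}(\omega)$, with
\beq
{\cal K}(\omega)=\langle V''\rangle-2\Big\langle V'\Psi\Big|\frac\L{\L^2+\omega^2}\Big|V'\Psi\Big\rangle .
\label{Kubo}
\eeq
A Meissner response means that ${\cal K}/N$ has a positive limit when $\omega\to0$ after $N\to\infty$. We show that for every fixed $g>1/4$ and $\omega>0$
\beq
\limsup_{\alpha\to0}\,\limsup_{N\to\infty}\frac{{\cal K}(\omega)}N\le\frac{\pi^2\omega^2}{2q(g)} .
\label{noM}
\eeq
The proof makes no assumption about the arrangement of the frozen phases. It uses only Eqs.~(\ref{rigid}) and (\ref{replace}).

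As in Leggett's bound on the superfluid density \cite{Leggett}, we let the phases adjust variationally. Completing the square gives, for any real $\Phi$ orthogonal to $\Psi$,
\[
{\cal K}\le\langle V''\rangle-4\langle V'\Psi|\Phi\rangle+2\langle\Phi|\L+\omega^2\L^{-1}|\Phi\rangle .
\]
Take $\Phi={\cal D}\Psi$ with ${\cal D}=\sum_jv_j\partial_j$, where the real functions $v_j$ depend only on the vertical phases. Then $-4\langle V'\Psi|\Phi\rangle=2\langle{\cal D}V'\rangle$, and
\[
2\langle\Phi|\L|\Phi\rangle=\langle[{\cal D},[{\cal D},{\cal H}]]\rangle=\langle{\cal D}^2V\rangle+{\cal S},\qquad
{\cal S}=\sum_k\int\Big(\sum_j\partial_kv_j\,\partial_j\Psi\Big)^2 .
\]
By Eq.~(\ref{fsum}), $2\langle\Phi|\L^{-1}|\Phi\rangle=\sup_G\langle-2{\cal D}G-|\nabla G|^2\rangle\le\sum_j\langle v_j^2\rangle$. Altogether,
\beq
{\cal K}(\omega)\le-2g\re\sum_j\big\langle\bar s_j(\psi_j''-2iv_j\psi_j'-v_j^2\psi_j)\big\rangle+{\cal S}+\omega^2\sum_j\langle v_j^2\rangle .
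\label{Kvar}
\eeq

We let each horizontal wire follow the phase of its own local field:
\beq
v_j=\chi_jP_j/q,\qquad P_j=\im(\bar\psi_j\psi_j'),\qquad I_j=|\psi_j|^2 .
\eeq
Here $\chi_j\in[0,1]$ is a smooth function of $\psi_j$ and $\psi_j'$. It equals one if $I_j\le3q/2$ and $|\psi_j'|\le\Lambda$, and vanishes if $I_j\ge2q$ or $|\psi_j'|\ge2\Lambda$. The cutoff $\Lambda$ is held fixed as $\alpha\to0$. Since $v_j^2\le2|\psi_j'|^2/q$, the last term of Eq.~(\ref{Kvar}) is at most $N\pi^2\omega^2/2q$. We must show that the other two terms are negligible.

The key point is that the intensity $I(u)=|\psi(u)|^2$ does not change under the dilation. It contains only frequencies below $\alpha$ cycles per wire. Hence, for $n=1,2$,
\beq
\alpha^{-n}\partial_u^nI(u)=\sum_{d\in{\mathbb Z}}\alpha\,k_n(\alpha d)\,[I(u-d)-q],
\label{Bern}
\eeq
where $k_n$ is the Fourier transform of $(2\pi i\nu)^n$ times a smooth function equal to one for $|\nu|\le1$ and zero for $|\nu|\ge2$. The kernel decays rapidly, and its $\ell^1$ norm is $\lesssim1$. The sum of $I$ over a period of $M$ points is $N$. Therefore, for wires more than $\sqrt N$ away from the edges, the terms with $u-d$ outside the array add up to $o(N)$ as $N\to\infty$. The remaining terms are controlled by $\av\langle|I_j-q|\rangle$, which is $o(1)$ by Eq.~(\ref{rigid}). With Eq.~(\ref{dil}) we conclude that $I_j-q$, $I_j'$ and $I_j''$ tend to zero in probability, with respect to $\Psi^2$ and a uniformly chosen $j$.

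In the first term of Eq.~(\ref{Kvar}) the factor multiplying $\bar s_j$ does not depend on $\phi_j$ and has bounded norm. By Eq.~(\ref{replace}) we may replace $\bar s_j$ by $\bar\psi_j$, with an error $o(1)N$. The summand is then $2g$ times
\beq
-\re(\bar\psi_j\psi_j'')-\frac{\chi_jP_j^2}q\Big(2-\frac{\chi_jI_j}q\Big).
\label{summand}
\eeq
Where $\chi_j=1$, the identities $-\re(\bar\psi\psi'')=|\psi'|^2-I''/2$ and $I|\psi'|^2=P^2+I'^2/4$ turn this into
\[
\frac{P_j^2(I_j-q)^2}{q^2I_j}+\frac{I_j'^2}{4I_j}-\frac{I_j''}2 .
\]
This is $o(1)$ outside an event of probability $O(\Lambda^{-2})+o(1)$. On the exceptional event, the expression (\ref{summand}) is at most $|\psi_j\psi_j''|$, because its second term is never positive. By the Cauchy-Schwarz inequality and Eq.~(\ref{rigid}), this contributes $O(\Lambda^{-1})+o(1)$. So the first term of Eq.~(\ref{Kvar}) is at most $[O(\Lambda^{-1})+o(1)]N$.

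Finally consider ${\cal S}$. The matrix ${\sf V}_{kj}=\partial_kv_j$ depends only on the vertical phases. It is a sum of four terms, each equal to $U^T$ or $U^\dagger$ multiplied on both sides by bounded diagonal matrices. At fixed $\Lambda$ it is therefore bounded, and $({\sf V}^T{\sf V})_{jj}\lesssim\alpha$. Write $\partial_j\Psi=X_j\Psi+u_j$ with $X_j=X(\phi_j;g\psi_j)$. Equation (\ref{rigid}), the continuity of $X$ and the bound $X^2\le8|h|$ give $\|u\|_2=o(1)$. Substitute this for one of the two derivatives in ${\cal S}$. In the term containing $X_j$ integrate by parts; only diagonal elements survive, since $X_j$ depends on no other horizontal phase. We get
\beq
{\cal S}\le o(1)\sqrt{N{\cal S}}-\tfrac12\sum_j\big\langle({\sf V}^T{\sf V})_{jj}\,\partial_jX_j\big\rangle=o(1)\sqrt{N{\cal S}}+O(\alpha N).
\eeq
Hence ${\cal S}=o(1)N$. Letting $\Lambda\to\infty$ after $\alpha\to0$ proves Eq.~(\ref{noM}).

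The mechanism is visible in Eq.~(\ref{dil}). A dilation changes a pattern of constant modulus only in its phase. Each wire can follow that phase, and the only price is the charging energy of the motion, which is the $\omega^2$ term.

\section{Conclusions}

We have determined the ground state properties of the periodic long-range Josephson array in the weak-field limit directly from its Hamiltonian. In physical units the transition is at
\beq
J_c=\sqrt\alpha\,E_C/4=\sqrt\alpha\,e^2/C_l ,
\eeq
and the critical region has relative width $\alpha^{2/3}$. On the insulating side the soft modes have energy $\frac12E_C\sqrt{1-J_0/J_c}$. On the other side the Edwards-Anderson parameter is given by Eq.~(\ref{MF}) and starts as $\frac87(J_0/J_c-1)$.

Two features of the earlier picture do not hold for the ground state. First, the periodic array is not equivalent to a random one with the same spectrum. It can order with a local field of constant modulus, and this doubles its condensation energy before the predicted glass transition is reached. Second, the same constancy of the modulus lets the frozen pattern slide when the field changes, which removes the Meissner response.

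Our results are asymptotic in $\alpha$, and several questions at fixed $\alpha$ remain open. We have not determined the order of the transition inside the critical region, where Eq.~(\ref{window}) gives only bounds. Equation (\ref{line}) allows a small spectral weight below $\Delta$, and Eq.~(\ref{EA}) allows a decay at times longer than $1/\alpha$. Equation (\ref{noM}) is an upper bound, and allows a residual stiffness that vanishes with $\alpha$. We have also not excluded that the equations of Ref.~\cite{KIF} approximate a metastable branch. If they do, a Meissner response observed at $T=0$ in a weak field would indicate that the array has failed to reach its ground state.

\end{document}
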